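\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\Msc}{\mathcal{M}_{\mathrm{sc}}}
\newcommand{\Pinv}{\mathcal{P}_{\mathrm{inv}}}
\newcommand{\tends}{\rightsquigarrow}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\title[Point perturbations on $\mathbb{S}^2$ and $\mathbb{S}^3$: a short proof]{High-energy eigenfunctions of point perturbations on $\mathbb{S}^2$ and $\mathbb{S}^3$: a short proof of Verdasco's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

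\begin{document}

\begin{abstract}
We consider the semiclassical measures of the Laplacian on $\mathbb{S}^2$ or $\mathbb{S}^3$ perturbed by finitely many point scatterers. Verdasco proved that they are exactly the invariant probability measures of the geodesic flow if no two scatterers are antipodal, and that otherwise non-invariant measures can occur as well. We give a short proof of this theorem. One elementary estimate for the radial equation yields both the invariance and the counterexample, and a dimension count shows that all invariant measures are attained. On $\mathbb{S}^3$ the argument also shows that a single operator, independent of the energy, can have a non-invariant semiclassical measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta\geq 0$ be the Laplacian of a closed Riemannian manifold $M$. A basic question in spectral geometry is how its eigenfunctions are distributed in phase space when the eigenvalue is large. For $u\in L^2(M)$, this information is recorded at the scale $h>0$ by the Wigner distribution
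\[
W_h[u](a)=\langle u,\Op_h(a)u\rangle\ ,\qquad a\in\Cc(T^*M)\ ,
\]
built from the semiclassical Weyl quantization $\Op_h$. Norms and inner products will always be those of $L^2$. If $h_n^2\Delta u_n=u_n$, $\|u_n\|=1$ and $h_n\to0^+$, the subsequential limits of $W_{h_n}[u_n]$ are known as semiclassical defect measures. They lie in the set $\Pinv(S^*M)$ of probability measures on the unit cosphere bundle that are preserved by the geodesic flow $\phi_t$.

Which invariant measures occur depends on the geometry. In negative curvature \cite{An} and on flat tori \cite{Ja} some of them do not. On the round sphere all of them do, by a theorem of Jakobson and Zelditch \cite{JZ} that Maci\`a \cite{Ma} extended to compact rank-one symmetric spaces. Maci\`a and Rivi\`ere \cite{MR} showed that adding a smooth potential can destroy this property.

This paper concerns potentials supported on a finite set $Q\subseteq\Sd$, $d=2,3$. By a \emph{point-perturbation} on $Q$ we mean any self-adjoint extension of $\Delta|_{\Cc(\Sd\setminus Q)}$ in $L^2(\Sd)$. We keep the notation $\Delta_L$ of \cite{V1}, but for us $L$ is only a label. Given a sequence of point-perturbations $(\Delta_{L_n})_n$ on $Q$, let $\Msc(\Delta_{L_n})$ consist of all subsequential limits of $W_{h_n}[u_n]$, where
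\begin{equation}\label{eq:ef}
u_n\in D(\Delta_{L_n})\ ,\qquad h_n^2\Delta_{L_n}u_n=u_n\ ,\qquad \|u_n\|=1\ ,\qquad h_n\to0^+\ .
\end{equation}
Our aim is a short proof of the following result of Verdasco \cite[Theorem 1.1]{V1}.

\begin{Theorem}\label{thm:main}
Let $d\in\{2,3\}$ and let $Q$ be a finite subset of $\Sd$.
\begin{enumerate}
\item When no two points of $Q$ are antipodal, every sequence of point-perturbations on $Q$ satisfies $\Msc(\Delta_{L_n})=\Pinv(S^*\Sd)$.
\item When two points of $Q$ are antipodal, some sequence of point-perturbations on $Q$ satisfies $\Pinv(S^*\Sd)\subsetneq\Msc(\Delta_{L_n})$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For $d=3$ we obtain slightly more than is stated in \cite{V1}: the sequence in (2) may be taken constant. See Remark \ref{rmk:fixed}.
\end{Remark}

Two existence results enter the proof; they are Theorems 1.3 and 1.5 of \cite{V1}, and we reprove both. The first is about \emph{old eigenfunctions}, the spherical harmonics that survive the perturbation.

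\begin{Theorem}\label{thm:old}
Let $d\geq2$ and let $Q\subseteq\Sd$ be finite. Every $\mu\in\Pinv(S^*\Sd)$ is the limit of $W_{h_n}[u_n]$ for some normalized spherical harmonics $u_n$ that vanish on $Q$ and have increasing eigenvalues $h_n^{-2}$.
\end{Theorem}

The second is about \emph{new eigenfunctions}, which are singular on $Q$. For $q\in\Sd$, let $\sigma_q$ be the uniform probability measure on the unit-speed geodesic arcs that run from $q$ to $-q$:
\begin{equation}\label{eq:sigma}
\int a\,d\sigma_q=\int_{S_q^*\Sd}\int_0^\pi a(\phi_t(q,\xi))\,\frac{dt}{\pi}\,\frac{d\xi}{\vol(\mathbb{S}^{d-1})}\ .
\end{equation}
This is $2\nu_{q,1/2}$ in the notation of \cite{V1}. It is not invariant, whereas $\nu_q\coloneqq\frac12(\sigma_q+\sigma_{-q})$ is.

\begin{Theorem}\label{thm:new}
Let $d\in\{2,3\}$, let $Q\subseteq\Sd$ be finite, and put $Q'=Q\cap(-Q)$. For any weights $m_q\geq0$ with $\sum_{q\in Q}m_q=1$, there is a sequence of point-perturbations on $Q$ for which
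\[
\sum_{q\in Q'}m_q\sigma_q+\sum_{q\in Q\setminus Q'}m_q\nu_q\ \in\ \Msc(\Delta_{L_n})\ .
\]
\end{Theorem}

Most earlier work on semiclassical measures of point scatterers deals with flat tori, where both equidistribution \cite{RU,KU} and scarring \cite{KR} take place. On a general manifold of dimension two or three, Verdasco \cite{V2} proved invariance under a non-self-focality condition, which fails at every point of a sphere. The proof of Theorem \ref{thm:main} in \cite{V1} is the only one known to us. It expands Green's functions in zonal harmonics, truncates the expansion in four separate spectral regimes, and sums it by means of pseudodifferential ladder operators. Old eigenfunctions are obtained there by correcting Gaussian beams, which requires asymptotics of Gegenbauer polynomials and a further approximation for the geodesics that meet $Q$.

We replace these steps by two observations.
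\begin{itemize}
\item The radial equation about $q$ has an exact solution $F$ with semiclassical measure $\sigma_q$. If $\pm q\in Q$, then $F$ is already the counterexample. Green's functions and zonal harmonics are \emph{real} radial solutions, so they have the form $cF+\bar c\bar F$. They therefore give equal weight to $\sigma_q$ and $\sigma_{-q}$, and there is no need to compute $c$.
\item The $\#Q+1$ harmonics of degree $\ell$ with angular momenta $\ell,\ell-1,\dots,\ell-\#Q$ span a space whose elements all concentrate on the same geodesic. Some non-zero element of that space vanishes on $Q$.
\end{itemize}

The remaining ideas are borrowed. From \cite{V1} we take the use of mutually singular measures to decouple the scatterers and to exclude new eigenfunctions at large old eigenvalues. The passage from closed geodesics to all invariant measures follows \cite{JZ,Ma}. The radial estimate combines Sonin's monotone function, familiar from Bernstein's inequality for Legendre polynomials, with the Liouville--Steklov integral equation; see \cite[\S\S7.3, 7.31, 8.61]{Sz}.

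\subsection*{Outline of the paper}
Section \ref{sec:pert} contains what we need about self-adjoint extensions and the semiclassical calculus. The solution $F$ is constructed in Section \ref{sec:radial} and applied to Green's functions and zonal harmonics in Section \ref{sec:green}. Section \ref{sec:proofs} proves Theorem \ref{thm:new}, then Theorem \ref{thm:old}, and finally Theorem \ref{thm:main}. Except in Section \ref{sec:old}, the dimension $d$ is $2$ or $3$.

\section{Point-perturbations of the Laplacian on the spheres}\label{sec:pert}

The following lemma lets us work without a parametrization of the extensions.

\begin{Lemma}\label{lem:ext}
Let $Q\subseteq\Sd$ be finite.
\begin{enumerate}
\item If $u\in D(\Delta_L)$, then $\Delta u=\Delta_Lu+\sum_{q\in Q}\beta_q\delta_q$ in $\mathcal D'(\Sd)$ for some $\beta_q\in\mathbb{C}$.
\item A spherical harmonic that vanishes on $Q$ is an eigenfunction of every $\Delta_L$, with the same eigenvalue.
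\item Let $(f_j)_j$ be an orthogonal family in $L^2(\Sd)$, possibly with one element, such that $\Delta f_j=\eta_jf_j$ on $\Sd\setminus Q$ with $\eta_j\in\R$. Then there is a point-perturbation $\Delta_L$ on $Q$ with $f_j\in D(\Delta_L)$ and $\Delta_Lf_j=\eta_jf_j$ for all $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $A=\Delta|_{\Cc(\Sd\setminus Q)}$, so that each $\Delta_L$ is a restriction of $A^*$.

(1) For any $u\in D(A^*)$, the distribution $\Delta u-A^*u$ lies in $H^{-2}$ and is supported in $Q$. It is thus a combination of the $\delta_q$ and their derivatives. Derivatives cannot appear, because $\int_{\R^d}|P(\xi)|^2(1+|\xi|^2)^{-2}d\xi=\infty$ for every non-constant polynomial $P$ when $d\geq2$.

(2) If $w$ is smooth and vanishes on $Q$, then (1) gives $\langle w,\Delta_Lu\rangle=\langle\Delta w,u\rangle$ for all $u\in D(\Delta_L)$. By self-adjointness, $w\in D(\Delta_L)$ and $\Delta_Lw=\Delta w$.

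(3) By the proof of (1), $\ker(A^*\mp i)$ lies in the span of the functions $(\Delta\mp i)^{-1}\delta_q$, $q\in Q$. The two kernels are exchanged by complex conjugation, so $A$ has equal and finite deficiency indices. By von Neumann's theory, every symmetric extension of such an operator has a self-adjoint extension \cite[Theorem X.2 and its Corollary]{RS}. It remains to note that $A^*$ is symmetric on $D(A)+\operatorname{span}\{f_j\}$, since $A^*f_j=\eta_jf_j$ and $(\eta_j-\eta_k)\langle f_j,f_k\rangle=0$ for all $j,k$.
\end{proof}

From semiclassical analysis we use three textbook facts, valid on any closed Riemannian manifold $M$; see \cite[Chapters 5 and 14]{Zw}. Here $a,a'\in\Cc(T^*M)$.
\begin{itemize}
\item[(A)] The operators $\Op_h(a)$ are bounded on $L^2$ uniformly as $h\to0^+$. Up to errors $O(h)$ in operator norm, $\Op_h(a)^*=\Op_h(\bar a)$, $\Op_h(a)\Op_h(a')=\Op_h(aa')$, and $\Op_h(a)\frac hiX=\Op_h(a\,\xi(X))$ for each smooth vector field $X$.
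\item[(B)] If $h_n^2\Delta u_n=u_n$ on $M$, $\|u_n\|=1$ and $h_n\to0^+$, then a subsequence of $W_{h_n}[u_n]$ converges to an element of $\Pinv(S^*M)$.
\item[(C)] If $\varphi$ is smooth and real on an open set $U\subseteq M$ and $b\in\Cc(U)$, then
\[
\lim_{h\to0^+}W_h[be^{i\varphi/h}](a)=\int_U a(x,d\varphi(x))\,|b(x)|^2\,dx\ .
\]
\end{itemize}
By density and the uniform bound in (A), fact (C) holds for every $b\in L^2(U)$.

When a sequence $h_n\to0^+$ has been fixed and $\mu$ is a probability measure on $T^*M$, we write
\[
u_n\tends\mu\qquad\text{if}\qquad \|u_n\|\to1\quad\text{and}\quad W_{h_n}[u_n]\to\mu\ .
\]
By (A), this relation persists if $u_n$ is changed by $o(1)$ in $L^2$, and in particular if $u_n$ is normalized.

\section{High-energy radial solutions}\label{sec:radial}

For $q\in\Sd$, let $r=r_q$ be the distance to $q$, and set
\[
b=b_q\coloneqq\big(\pi\vol(\mathbb{S}^{d-1})\sin^{d-1}r\big)^{-1/2}\ .
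\]
In polar coordinates about $q$ the volume element is $\sin^{d-1}r\,dr\,d\xi$, so $\|b\|=1$. The point $x$ with polar coordinates $(t,\xi)$, $0<t<\pi$, satisfies $\phi_t(q,\xi)=(x,dr(x))$. Since $r_{-q}=\pi-r_q$, definition \eqref{eq:sigma} becomes
\begin{equation}\label{eq:graph}
\int a\,d\sigma_{\pm q}=\int_{\Sd}a(x,\pm dr(x))\,b(x)^2\,dx\ .
\end{equation}

\begin{Prop}\label{prop:sigma}
The measures $\sigma_q$, $q\in\Sd$, are pairwise mutually singular. Moreover, $\nu_q$ is invariant under the geodesic flow and $\sigma_q$ is not.
\end{Prop}

\begin{proof}
Let $p\neq q$. By \eqref{eq:graph}, $\sigma_p\perp\sigma_q$ holds if $dr_p\neq dr_q$ almost everywhere. For $p=-q$ these unit covectors are opposite. For $p\neq-q$ they can agree only on the great circle through $p$ and $q$, which is a null set.

Next, $\phi_\pi$ maps $S^*_q\Sd$ isometrically onto $S^*_{-q}\Sd$, so $(\phi_\pi)_*\sigma_q=\sigma_{-q}\neq\sigma_q$. It also follows that $\nu_q$ is given by \eqref{eq:sigma} with $t$ averaged over the full period $[0,2\pi]$, so $\nu_q$ is invariant.
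\end{proof}

By a \emph{radial solution} about $q$ we mean a smooth function of $r$ that solves $h^2\Delta u=u$ on $\Sd\setminus\{q,-q\}$. On functions of $r$ one has $-\Delta=\partial_r^2+(d-1)\cot r\,\partial_r$. Hence $u=b\,v(r)$ is a radial solution exactly when
\begin{equation}\label{eq:ode}
v''+(h^{-2}+V)v=0\quad\text{on }(0,\pi)\ ,\qquad
V(r)=\begin{cases}\frac14+\frac1{4\sin^2r}&\text{if }d=2\ ,\\[2pt] 1&\text{if }d=3\ .\end{cases}
\end{equation}
Let $v_h$ be the solution of \eqref{eq:ode} that has the same value and derivative at $r=\pi/2$ as $e^{ir/h}$, and define
\[
F_h^q\coloneqq b\,v_h(r)\ .
\]
The Cauchy data of $v_h$ and $\overline{v_h}$ are linearly independent, so $F_h^q$ and $\overline{F_h^q}$ form a basis of the radial solutions about $q$.

\begin{Theorem}\label{thm:radial}
The function $F_h^q$ belongs to $L^2(\Sd)$, and for every sequence $h_n\to0^+$,
\[
F_{h_n}^q\tends\sigma_q\ ,\qquad \overline{F_{h_n}^q}\tends\sigma_{-q}\ .
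\]
\end{Theorem}

\begin{proof}
By \eqref{eq:ode}, the function
\[
E=|v_h|^2+\frac{|v_h'|^2}{h^{-2}+V}\qquad\text{has derivative}\qquad E'=-\frac{V'\,|v_h'|^2}{(h^{-2}+V)^2}\ .
\]
As $V'\leq0$ on $(0,\pi/2]$ and $V'\geq0$ on $[\pi/2,\pi)$, we get $|v_h|^2\leq E\leq E(\pi/2)\leq2$ on $(0,\pi)$. In particular $F_h^q\in L^2$. Variation of constants gives
\[
v_h(r)=e^{ir/h}-h\int_{\pi/2}^r\sin\Big(\frac{r-s}{h}\Big)V(s)v_h(s)\,ds\ ,
\]
so $v_h(r)-e^{ir/h}\to0$ as $h\to0^+$ for each $r\in(0,\pi)$. By dominated convergence,
\[
\|F_h^q-be^{ir/h}\|^2=\frac1\pi\int_0^\pi|v_h(r)-e^{ir/h}|^2\,dr\longrightarrow0\ .
\]
Finally, $be^{\pm ir/h_n}\tends\sigma_{\pm q}$ by \eqref{eq:graph} and fact (C) on $U=\Sd\setminus\{q,-q\}$.
\end{proof}

\section{Semiclassical defect measures for Green's functions and zonal harmonics}\label{sec:green}

Sequences with mutually singular measures do not interfere. This principle is standard (see \cite{Ge} and \cite[Lemma 3.4]{V1}), and we include its proof.

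\begin{Lemma}\label{lem:sum}
On a closed Riemannian manifold $M$, suppose that $u_n^j\tends\mu_j$ for $1\leq j\leq k$, where the $\mu_j$ are pairwise mutually singular.
\begin{enumerate}
\item Uniformly in $c\in\mathbb{C}^k$, $\big\|\sum_jc_ju_n^j\big\|^2=(1+o(1))\sum_j|c_j|^2$.
\item If $|c_{n,j}|^2\to m_j$ and $\sum_jm_j=1$, then $\sum_jc_{n,j}u_n^j\tends\sum_jm_j\mu_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $B_n$ be either the identity or $\Op_{h_n}(a)$. Both claims follow by expanding the sums, once we know that $\langle u_n^i,B_nu_n^j\rangle\to0$ for $i\neq j$. Given $\varepsilon>0$, choose disjoint compact sets $K_i,K_j$ with $\mu_i(K_i),\mu_j(K_j)\geq1-\varepsilon^2$. Take $\chi\in\Cc(T^*M;[0,1])$ equal to $1$ on $K_i$ and to $0$ on $K_j$, and put $T_n=\Op_{h_n}(\chi)$. By (A),
\[
\|(1-T_n)u_n^i\|^2\to\int(1-\chi)^2d\mu_i\leq\varepsilon^2\ ,\qquad \|T_nu_n^j\|^2\to\int\chi^2d\mu_j\leq\varepsilon^2\ ,
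\]
and
\[
\langle u_n^i,B_nu_n^j\rangle=\langle(1-T_n)u_n^i,B_nu_n^j\rangle+\langle u_n^i,B_nT_nu_n^j\rangle+O(h_n)\ .
\]
Thus $\limsup_n|\langle u_n^i,B_nu_n^j\rangle|\leq2\varepsilon\sup_n\|B_n\|$, and $\varepsilon$ is arbitrary.
\end{proof}

For $h^{-2}\notin\Spec(\Delta)$, let $G_h^q=(\Delta-h^{-2})^{-1}\delta_q$ be the Green's function. It is a non-zero element of $L^2$, since $\delta_q\in H^{-2}$ for $d\leq3$. For $h^{-2}\in\Spec(\Delta)$, let $Z_h^q$ be the zonal harmonic, that is, the element of $\ker(\Delta-h^{-2})$ with $\int Z_h^q\,w=w(q)$ for all $w$ in that eigenspace. It is non-zero because the eigenspace is rotation invariant. We treat the two together by setting
\[
g_h^q\coloneqq\begin{cases}G_h^q/\|G_h^q\|&\text{if }h^{-2}\notin\Spec(\Delta)\ ,\\[2pt] Z_h^q/\|Z_h^q\|&\text{if }h^{-2}\in\Spec(\Delta)\ .\end{cases}
\]

\begin{Theorem}\label{thm:green}
For every $q\in\Sd$ and every sequence $h_n\to0^+$, one has $g_{h_n}^q\tends\nu_q$.
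\end{Theorem}

\begin{proof}
The conditions defining $G_h^q$ and $Z_h^q$ determine them uniquely, and are preserved by complex conjugation and by the rotations fixing $q$. Both functions are smooth away from $q$ by elliptic regularity. So $g_{h_n}^q$ is a real radial solution, and therefore
\[
g_{h_n}^q=c_nF_{h_n}^q+\overline{c_n}\,\overline{F_{h_n}^q}\qquad\text{for some }c_n\in\mathbb{C}\ .
\]
By Theorem \ref{thm:radial} and Proposition \ref{prop:sigma}, Lemma \ref{lem:sum} applies to this sum. Its first part gives $|c_n|^2\to\frac12$, and its second part gives $g_{h_n}^q\tends\frac12(\sigma_q+\sigma_{-q})$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:new}}
Take any $h_n\to0^+$ and let
\[
u_n=\sum_{q\in Q'}\sqrt{m_q}\,F_{h_n}^q+\sum_{q\in Q\setminus Q'}\sqrt{m_q}\,g_{h_n}^q\ .
\]
Each summand lies in $L^2$ and solves $h_n^2\Delta u=u$ on $\Sd\setminus Q$. Lemma \ref{lem:ext}(3) then provides, for each $n$, a point-perturbation with $h_n^2\Delta_{L_n}u_n=u_n$. The measures $\sigma_q$ for $q\in Q'$ and $\nu_q$ for $q\in Q\setminus Q'$ are pairwise mutually singular by Proposition \ref{prop:sigma}. Hence Theorems \ref{thm:radial} and \ref{thm:green} and Lemma \ref{lem:sum} give
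\[
u_n\tends\sum_{q\in Q'}m_q\sigma_q+\sum_{q\in Q\setminus Q'}m_q\nu_q\ .
\]
After we drop finitely many terms and normalize, \eqref{eq:ef} holds. \qed

\subsection{Proof of Theorem \ref{thm:old}}\label{sec:old}
Let $d\geq2$ and $N=\#Q$. Spherical harmonics of degree $\ell$ have the eigenvalue $h(\ell)^{-2}\coloneqq\ell(\ell+d-1)$, and we take their Wigner distributions at the scale $h(\ell)$. For an orbit $\gamma\subseteq S^*\Sd$ of the geodesic flow, let $\delta_\gamma$ be the unique invariant probability measure on $\gamma$.

\smallskip
\textbf{I. One geodesic.} Identify $S^*\Sd$ with the set of orthonormal pairs $(x,\xi)$ in $\R^{d+1}$. In suitable orthonormal coordinates, $\gamma$ is the set of positively oriented orthonormal bases of the $(x_1,x_2)$-plane. Two vectors in this plane of length at most $1$ have determinant $1$ only if they form such a basis. Thus
\[
\gamma=\{(x,\xi)\in S^*\Sd:\ x_1\xi_2-x_2\xi_1=1\}\ .
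\]
Let $J=\frac1i(x_1\partial_2-x_2\partial_1)$. For $|k|\leq\ell$, the classical solid harmonic $Y_\ell^k(x_1,x_2,x_3)$ is a non-zero homogeneous harmonic polynomial of degree $\ell$ with $JY_\ell^k=kY_\ell^k$. Viewed as polynomials on $\R^{d+1}$, these restrict to spherical harmonics of degree $\ell$ on $\Sd$, which are orthogonal because $J$ is symmetric.

For $\ell>N$, the span of $Y_\ell^{\ell-N},\dots,Y_\ell^\ell$ has dimension $N+1$. It therefore contains a function $u_\ell^\gamma$ of norm $1$ that vanishes on $Q$, and
\[
\|(h(\ell)J-1)u_\ell^\gamma\|\leq\max_{\ell-N\leq k\leq\ell}|h(\ell)k-1|\longrightarrow0\qquad\text{as }\ell\to\infty\ .
\]
By (B), every subsequence of $W_{h(\ell)}[u_\ell^\gamma]$ has a further subsequence converging to some $\mu'\in\Pinv(S^*\Sd)$. By (A), along that subsequence,
\[
\int a\,(x_1\xi_2-x_2\xi_1-1)\,d\mu'=\lim\,\big\langle u_\ell^\gamma,\Op_{h(\ell)}(a)(h(\ell)J-1)u_\ell^\gamma\big\rangle=0
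\]
for all $a\in\Cc(T^*\Sd)$. So $\mu'$ is supported on $\gamma$, which forces $\mu'=\delta_\gamma$. Hence $u_\ell^\gamma\tends\delta_\gamma$ along the full sequence of degrees.

\smallskip
\textbf{II. Convex combinations.} Distinct orbits are disjoint. For any finite convex combination $\sum_jm_j\delta_{\gamma_j}$ over distinct orbits, Lemma \ref{lem:sum} thus gives
\[
\sum_j\sqrt{m_j}\,u_\ell^{\gamma_j}\tends\sum_jm_j\delta_{\gamma_j}\ .
\]
The functions on the left are spherical harmonics of degree $\ell$ that vanish on $Q$.

\smallskip
\textbf{III. General measures.} Let $\mu\in\Pinv(S^*\Sd)$, and let $\tau_n$ be finitely supported probability measures on $S^*\Sd$ converging weakly to $\mu$. The averages $\mu_n=\frac1{2\pi}\int_0^{2\pi}(\phi_t)_*\tau_n\,dt$ are convex combinations as in II. They converge weakly to the average of $\mu$, which is $\mu$. Fix $a_1,a_2,\ldots\in\Cc(T^*\Sd)$ whose restrictions are dense in $C(S^*\Sd)$. By II, we can choose normalized spherical harmonics $u_n$ of increasing degrees $\ell_n$, vanishing on $Q$, with
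\[
\Big|W_{h(\ell_n)}[u_n](a_j)-\int a_j\,d\mu_n\Big|\leq\frac1n\qquad\text{for all }j\leq n\ .
\]
Any limit measure supplied by (B) for a subsequence agrees with $\mu$ on every $a_j$, and so equals $\mu$. Therefore $W_{h(\ell_n)}[u_n]\to\mu$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Theorem \ref{thm:old} and Lemma \ref{lem:ext}(2) give $\Pinv(S^*\Sd)\subseteq\Msc(\Delta_{L_n})$ for every $Q$ and every sequence of point-perturbations on $Q$.

\smallskip
\textbf{Suppose that no two points of $Q$ are antipodal.} Let $(u_n,h_n)$ satisfy \eqref{eq:ef}, and pass to a subsequence along which $W_{h_n}[u_n]$ converges to a given $\mu\in\Msc(\Delta_{L_n})$. We must show that $\mu\in\Pinv(S^*\Sd)$. By Lemma \ref{lem:ext}(1),
\begin{equation}\label{eq:source}
(\Delta-h_n^{-2})u_n=\sum_{q\in Q}\beta_{n,q}\delta_q\ .
\end{equation}
The pairs $\{q,-q\}$, $q\in Q$, are disjoint, so the measures $\nu_q$ are pairwise mutually singular. By Theorem \ref{thm:green}, Lemma \ref{lem:sum} applies to the sequences $g_{h_n}^q$, $q\in Q$. After a further extraction, one of the following two cases holds for all $n$.

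\emph{Case $h_n^{-2}\notin\Spec(\Delta)$.} Solving \eqref{eq:source} gives $u_n=\sum_qc_{n,q}\,g_{h_n}^q$ for some coefficients $c_{n,q}$, and $\sum_q|c_{n,q}|^2\to1$ by Lemma \ref{lem:sum}(1). Along a subsequence, $|c_{n,q}|^2\to m_q$ with $\sum_qm_q=1$. Lemma \ref{lem:sum}(2) gives $\mu=\sum_qm_q\nu_q\in\Pinv(S^*\Sd)$.

\emph{Case $h_n^{-2}\in\Spec(\Delta)$.} Put $w_n=\sum_q\beta_{n,q}Z_{h_n}^q$. Testing \eqref{eq:source} against $\overline{w_n}\in\ker(\Delta-h_n^{-2})$ gives
\[
0=\sum_{q\in Q}\beta_{n,q}\overline{w_n(q)}=\|w_n\|^2\ .
\]
For large $n$ the $Z_{h_n}^q$ are linearly independent by Lemma \ref{lem:sum}(1), so all $\beta_{n,q}$ vanish. Then $u_n$ is an eigenfunction of $\Delta$, and $\mu\in\Pinv(S^*\Sd)$ by (B).

\smallskip
\textbf{Suppose that $q,-q\in Q$.} Theorem \ref{thm:new} with $m_q=1$ gives a sequence of point-perturbations such that $\sigma_q\in\Msc(\Delta_{L_n})$. Since $\sigma_q$ is not invariant, the inclusion is strict for this sequence. \qed

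\begin{Remark}\label{rmk:fixed}
Let $d=3$ and $q,-q\in Q$. By \eqref{eq:ode}, the functions $f_n=b\,e^{2inr}$, $n\geq1$, are radial solutions with $h_n^{-2}=4n^2-1$. They are orthonormal, so Lemma \ref{lem:ext}(3) makes all of them eigenfunctions of one operator $\Delta_L$. Since $2n-h_n^{-1}\to0$, we have $\|f_n-be^{ir/h_n}\|\to0$, and hence $f_n\tends\sigma_q$. Thus Theorem \ref{thm:main}(2) holds on $\mathbb{S}^3$ with $\Delta_{L_n}=\Delta_L$ for all $n$.
\end{Remark}

\end{document}
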